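\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ov}{\operatorname{OV}}
\newcommand{\dv}{\operatorname{div}}
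\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tov}{t_{\mathrm{ov}}}
\newcommand{\cov}{c_{\mathrm{ov}}}
\newcommand{\Kcap}{K_{\mathrm{cap}}}
\newcommand{\Tsm}{T_{\mathrm{sm}}}
\newcommand{\sD}{\mathsf{D}}

\title{\textbf{A Variance-Decay Proof of Quantitative Convergence\\ for No-U-Turn Samplers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the profile-separation theorem of \citet{B26}, which bounds the warm-start mixing time of multinomial and biased-progressive No-U-Turn Samplers on strongly log-concave targets. The original proof passes through reversibility, a positive operator for each selector, restricted conductance, and an approximate Poincar\'e inequality. We replace these four steps by one variance estimate that holds for every invariant Markov kernel. It loses one power of the overlap between nearby transition laws, where conductance loses two. The theorem follows in full, and its transition bounds improve to
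\[
  \widetilde O\bigl(a_\star\kappa^{3/2}(1+\gamma)\bigr)
  \quad\text{and}\quad
  \widetilde O\bigl(a_\star^2\kappa^2(1+\gamma)^{4/3}\bigr)
\]
for the two selectors. Here $\kappa$ is the condition number, $\gamma$ measures Hessian regularity, and $a_\star$ is the normalized trajectory length. Beyond textbook facts, the only result used without proof is the isoperimetric inequality for strongly log-concave measures.
\end{abstract}

\section{Introduction}

Hamiltonian Monte Carlo (HMC) \citep{Duane87} moves along numerical Hamiltonian trajectories whose length must be tuned. The No-U-Turn Sampler (NUTS) of \citet{HG14} makes this choice during each transition. It doubles a leapfrog orbit until the orbit starts to fold back, and then selects one of its points. A mixing analysis therefore has to determine where the doubling stops and how quickly the resulting chain forgets its initial law.

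\citet[Theorem~3.7]{B26} answers both questions for strongly log-concave targets under a condition called profile separation. We write [B] for that paper.

\paragraph{The profile-separation theorem.}
The profile $u(t)$ is the equilibrium mean of the U-turn statistic over a time span $t$. Suppose that it is positive at the spans visited before some depth $k_\star$ and negative at that depth, with a margin larger than the random and numerical errors. Then NUTS stops at depth $k_\star$ with high probability. Let $T_\star$ be the corresponding span, $m$ the strong convexity constant, and $a_\star=\sqrt m\,T_\star$. The theorem states that total-variation error $\epsilon$ is reached from an $M$-warm start within
\begin{equation}\label{eq:old}
\begin{aligned}
 &C\bigl[1+a_\star^2\kappa^2(1+\gamma)^{4/3}\bigr]\log(CM/\epsilon)
 &&\text{multinomial transitions},\\
 &C\bigl[1+a_\star^4\kappa^3(1+\gamma)^{2}\bigr]\log(CM/\epsilon)
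 &&\text{biased-progressive transitions}.
\end{aligned}
\end{equation}

The stopping claim is a union bound. Most of the work in [B] goes into \eqref{eq:old}, because conductance says nothing about negative spectrum and NUTS is not lazy. That proof establishes reversibility of both kernels, realizes the multinomial kernel as a compression of an orthogonal projection, and squares the biased-progressive kernel. It then bounds restricted conductance and derives an approximate Poincar\'e inequality.

None of these steps is needed. One transition lowers the variance of a test function $f$ by the average of $\Var(f(X_1)\mid X_0)$. If the transition laws from two points overlap, the same conditional variances bound the difference of $Pf$ between the two points. Isoperimetry turns this local bound into a bound on the variance of $Pf$, which closes the recursion.

\subsection{Contributions}

\begin{enumerate}[leftmargin=2.4em,label=\textup{(\arabic*)}]
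\item \emph{A direct passage from overlap to mixing:}
Theorem~\ref{thm:decay} treats any invariant kernel, reversible or not, and allows an exceptional set. Its proof takes about a page. It replaces the spectral analysis, the transfer theorem and the conductance theory of [B, Sections~4--5 and Appendix~A].

\item \emph{Shorter NUTS estimates:}
The two selectors share one argument, and their exact index laws are not needed. A three-line bound on the momentum autocorrelation replaces the differential comparison for the profile in [B, Section~7.2].

\item \emph{A stronger conclusion:}
The bounds \eqref{eq:old} are divided by $b$ and $b^2$, respectively, where $b=a_\star\sqrt\kappa(1+\gamma)^{1/3}\ge1$. They also hold under a weaker condition on the failure probability, which is the same for both selectors.
\end{enumerate}

\paragraph{Relation to existing proof techniques.}
We keep from [B] the certification event, the use of a band of short integration times, and the idea of examining only the last doubling. Following the variance of a non-reversible chain goes back to \citet{Mihail89} and \citet{Fill91}; versions with an additive error are the weak Poincar\'e inequalities studied by \citet{ALPW22}. Lemma~\ref{lem:level} is a level-set argument of the kind used in Cheeger inequalities for vertex expansion \citep{BHT00,KLT22}, and its two-point hypothesis is a local form of the gradient of \citet{Hajlasz96}. The simplification comes from applying that lemma to $Pf$, with the conditional standard deviation as the gradient.

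Two further inputs are known results that [B] takes wholly or partly from the literature: invariance of the target \citep{HG14,Betancourt17,DGKSV23}, and overlap of fixed-length leapfrog proposals \citep{BE23,CGJ23}. We prove both in the appendices so that no difficulty is left inside a citation.

\subsection{Related work}

The first mixing bounds for NUTS concern Gaussian targets. \citet{BO24} treat the standard Gaussian, \citet{Ob25} treats anisotropic ones, and \citet{Gruffaz26} compare the two selectors. We know of no proof of the theorem of [B] other than the original.

The usual route from overlap and isoperimetry to mixing goes through conductance \citep{LS93,ALPW24}, and its rate is quadratic in the overlap. \citet{BR26} combines restricted conductance with a lower spectral bound to analyze non-lazy randomized HMC. For reversible mixtures of Langevin kernels, \citet{Qin26} avoids a related loss by a Cheeger-type aggregation inequality. Overlap estimates and conditional variances also appear together in the local Poincar\'e inequalities on graphs of \citet{GHH26}.

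\subsection{Organization}

Section~\ref{sec:nuts} defines the samplers and Section~\ref{sec:main} states the theorem. Section~\ref{sec:decay} proves the variance estimate. Section~\ref{sec:estimates} gives the estimates specific to NUTS, and Section~\ref{sec:proof} combines them. The appendices prove the two known inputs.

\section{The NUTS orbit and its two selectors}\label{sec:nuts}

\subsection{Hamiltonian dynamics and the leapfrog map}

Let $\pi(\mathrm dx)\propto e^{-U(x)}\dd x$ on $\R^d$ with $U\in C^3$. Put $H(x,v)=U(x)+\frac12\norm v^2$ and $\bar\pi=\pi\otimes N(0,I_d)$. The exact flow $(X_t,V_t)$ solves $\dot X_t=V_t$, $\dot V_t=-\nabla U(X_t)$ and preserves $\bar\pi$. For a step size $h>0$, the leapfrog map $\Phi(x,v)=(x',v')$ is
\[
 x'=x+hv-\tfrac{h^2}{2}\nabla U(x),\qquad
 v'=v-\tfrac h2\bigl(\nabla U(x)+\nabla U(x')\bigr).
\]
It is a composition of three shears, hence a volume-preserving bijection. Given $z=(x,v)$, we write $z_i=(x_i,v_i)=\Phi^iz$ for $i\in\Z$.

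\subsection{U-turns and random doubling}

A \emph{block} is a set of $2^k$ consecutive integers for some $k\ge0$. Its \emph{span} is $\tau_k=h(2^k-1)$. Its \emph{descendants} are the block itself and all blocks obtained from it by repeated halving. The numerical diagnostics of a block $I=\{i,\dots,j\}$ are
\[
 \widehat D_I^-=v_i^\top(x_j-x_i),\qquad \widehat D_I^+=v_j^\top(x_j-x_i).
\]
The block \emph{turns} if one of them is negative. A singleton never turns.

Fix a cap $\Kcap=2^{k_{\max}}$. The orbit builder starts from $I=\{0\}$ and repeats the following step while $|I|<\Kcap$ and $I$ does not turn. A fair coin chooses one of the two blocks $N$ adjacent to $I$ with $|N|=|I|$. If some descendant of $N$ turns, the builder stops. Otherwise the doubling is accepted and $I$ is replaced by $I\cup N$. The final block $I$ is returned.

\subsection{State selection}

Put $\omega_i=e^{-H(z_i)}$ and $W(A)=\sum_{i\in A}\omega_i$. An index $J\in I$ is chosen by one of two rules.
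\begin{itemize}[leftmargin=2em]
\item \emph{Multinomial} ($\mathrm M$): $J=j$ with probability $\omega_j/W(I)$.
\item \emph{Biased-progressive} ($\mathrm B$): a candidate starts at $0$. At each accepted doubling of a block $I'$ by a block $N$, with probability $\min\{1,W(N)/W(I')\}$ the candidate is replaced by a draw from $N$ with probabilities $\omega_j/W(N)$. The last candidate is $J$.
\end{itemize}
For $a\in\{\mathrm M,\mathrm B\}$, the kernel $P_a$ draws $V\sim N(0,I_d)$, builds the orbit from $(x,V)$, and moves to $x_J$.

\begin{proposition}[Invariance]\label{prop:inv}
$\pi P_a=\pi$ for $a\in\{\mathrm M,\mathrm B\}$.
\end{proposition}

The proof is in Appendix~\ref{app:inv}.

\section{Profile separation and the main theorem}\label{sec:main}

The hypotheses in this section are those of [B].

\begin{assumption}[Curvature and Hessian regularity]\label{ass}
For some $0<m\le L$ and $\gamma\ge0$, and all $x,y\in\R^d$,
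\[
 mI_d\preceq\nabla^2U(x)\preceq LI_d,\qquad
 \norm{\nabla^2U(x)-\nabla^2U(y)}_{\mathrm F}\le\gamma L^{3/2}\norm{x-y}.
\]
We set $\kappa=L/m$.
\end{assumption}

A probability law $\nu$ is \emph{$M$-warm} if $\nu\le M\pi$. We use the following isoperimetric inequality for $m$-strongly log-concave measures (\citealp{CV14}; for this form see \citealp[Lemma~78]{ALPW22}). For every measurable partition $\R^d=S_1\sqcup S_2\sqcup S_3$ with $S_1,S_2$ nonempty,
\begin{equation}\label{eq:iso}
 \pi(S_3)\ge\psi\,\dist(S_1,S_2)\,\pi(S_1)\,\pi(S_2),\qquad \psi=(\log2)\sqrt m .
\end{equation}

\subsection{The stationary profile}

Start the exact flow and the leapfrog orbit from the same point $z\sim\bar\pi$. Put
\[
 D_t^-=V_0^\top(X_t-X_0),\qquad D_t^+=V_t^\top(X_t-X_0),\qquad u(t)=\E D_t^- .
\]
For a block $I=\{i,\dots,j\}$, the exact diagnostics are $D_I^-=V_{ih}^\top(X_{jh}-X_{ih})$ and $D_I^+=V_{jh}^\top(X_{jh}-X_{ih})$.

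\begin{definition}[Profile separation]
Let $\rho_0,S,\Tsm>0$. A depth $k_\star\ge2$ is \emph{$(\rho_0,S,\Tsm)$-profile separated} if $\tau_{k_\star}\le S/\sqrt m$ and
\[
 u(\tau_{k_\star})\le-\frac{\rho_0d}{\sqrt m},\qquad
 u(\tau_k)\ge\frac{\rho_0d}{\sqrt m}\quad\text{whenever }1\le k<k_\star\text{ and }\tau_k\ge\Tsm .
\]
\end{definition}

For such a depth, write $K=2^{k_\star}$, $T_\star=(K-1)h$ and $a_\star=\sqrt m\,T_\star$.

\subsection{Diagnostic stability}

Let $\mathscr I$ be the family of all descendants of the size-$K$ blocks that contain $0$. These are the blocks that the builder can examine on its way to size $K$. Define two events in phase space:
\begin{align*}
 \mathcal H&=\Bigl\{\max_{|j|\le K}|H(z_j)-H(z)|\le\log2\Bigr\},\\
 \mathcal S&=\bigl\{\min(\widehat D_I^-,\widehat D_I^+)>0\text{ for all }I\in\mathscr I\text{ with }|I|\ge2\text{ and span}<\Tsm\bigr\}.
\end{align*}
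For $p\ge2$, the stochastic and numerical errors are measured by
\[
 \mathfrak C=\max_{\pm}\sup_{0\le t\le S/\sqrt m}
   \frac{\sqrt m\,\norm{D_t^\pm-u(t)}_{L^p(\bar\pi)}}{\sqrt{dp}+p},
 \qquad
 \mathfrak E=\frac{\sqrt m}{d}\,
   \Bigl\lVert\1_{\mathcal H}\max_{I\in\mathscr I,\,\pm}|\widehat D_I^\pm-D_I^\pm|\Bigr\rVert_{L^p(\bar\pi)} .
\]
The total error and the failure probability are
\[
 \Xi=e\,\mathfrak C\Bigl(\sqrt{\tfrac pd}+\tfrac pd\Bigr)+e\,\mathfrak E,
 \qquad
 \zeta=(2|\mathscr I|+1)e^{-p}+\bar\pi(\mathcal H^c)+\bar\pi(\mathcal S^c).
\]
Fix constants $\cov\in(0,1/4]$ and $c_1,c_2\in(0,1]$. Any values will do, including those of [B]. Put
\begin{gather*}
 \tov=\frac{\cov}{\sqrt L(1+\gamma)^{1/3}},\qquad
 r_\star=\frac{\tov}{Kh},\qquad
 \theta_\star=\min\Bigl\{1,\frac{\psi\tov}{128}\Bigr\},\\
 \underline a_{\mathrm M}=c_1r_\star,\qquad
 \underline a_{\mathrm B}=c_2r_\star^2 .
\end{gather*}
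Below, $c_0=2^{-17}$, and $C$ denotes a constant that depends only on $\cov$.

\begin{theorem}[U-turn termination and mixing]\label{thm:main}
Let Assumption~\ref{ass} hold, let $\nu$ be $M$-warm, and let $\epsilon\in(0,1/2)$. Suppose that $k_\star<k_{\max}$ is $(\rho_0,S,\Tsm)$-profile separated, that $\Xi\le\rho_0/4$ for some $p\ge2$, and that $\tov/h\ge8$. Let $a\in\{\mathrm M,\mathrm B\}$ satisfy
\begin{equation}\label{eq:fail}
 \zeta\le c_0\,\underline a_a\,\theta_\star\,\epsilon^2/M^2 .
\end{equation}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item Put $s=\epsilon^2/(128M^2)$ and $\delta_a=3\underline a_a/32$. There are measurable sets $\sD_a\subset\R^d$ and $G_{a,x}\subset\R^d$ with
\[
 \sup_{x\in\sD_a}\Pp(V\notin G_{a,x})\le\delta_a,\qquad
 \pi(\sD_a^c)\le\frac{\zeta}{\delta_a}\le\frac{\theta_\star s}{64},
\]
such that the following hold for $x\in\sD_a$ and $v\in G_{a,x}$:
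\begin{enumerate}[label=\textup{(\roman*)}]
\item both numerical diagnostics are strictly positive on every $I\in\mathscr I$ with $2\le|I|<K$, and singletons do not turn;
\item both are strictly negative on every $I\in\mathscr I$ with $|I|=K$;
\item $|H(z_j)-H(z)|\le\log2$ for $|j|\le K$.
\end{enumerate}
For such $(x,v)$ and every outcome of the coins, the builder stops at size $K=1+T_\star/h<\Kcap$ because the orbit turns.

\item We have $\norm{\nu P_a^n-\pi}_{\TV}\le\epsilon$ for all $n\ge n_a$, where
\begin{equation}\label{eq:new}
 n_{\mathrm M}\le Ca_\star\kappa^{3/2}(1+\gamma)\log\frac M\epsilon,\qquad
 n_{\mathrm B}\le Ca_\star^2\kappa^2(1+\gamma)^{4/3}\log\frac M\epsilon .
\end{equation}
These bounds imply \eqref{eq:old}. They remain valid if \eqref{eq:fail} is weakened to
\begin{equation}\label{eq:weak}
 \zeta\le\theta_\star\epsilon^2/(512M).
\end{equation}

\item A transition from a point $(x,v)$ as in \textup{(a)} uses at most $2K$ density and gradient evaluations. Any $n$ transitions use at most $2\Kcap n$.
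\end{enumerate}
\end{theorem}

With \eqref{eq:old} in place of \eqref{eq:new}, and without the extension \eqref{eq:weak}, this is Theorem~3.7 of [B].

\paragraph{Proof strategy.}
Outside an event of probability $\zeta$, the orbit has size $K$ and its weights are comparable. On that orbit each selector picks an integration time in $[\tov/2,\tov]$ with probability at least of order $r_\star$ or $r_\star^2$. Leapfrog proposals of this length from nearby points overlap, so the NUTS transitions overlap too. Theorem~\ref{thm:decay} converts this overlap into mixing.

\section{From local overlap to variance decay}\label{sec:decay}

In this section $\pi$ is any probability measure satisfying \eqref{eq:iso} for some $\psi>0$. Fix $\Delta>0$ and put $\theta=\min\{1,\psi\Delta\}$. The \emph{overlap} $\ov(\mu,\mu')$ of two finite measures is the mass of their minimum $\mu\wedge\mu'$. For probability measures it equals $1-\norm{\mu-\mu'}_{\TV}$.

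\begin{lemma}[Level sets]\label{lem:level}
Let $g$ and $\sigma\ge0$ be bounded measurable functions, and let $0$ be a median of $g$ under $\pi$. Suppose that
\begin{equation}\label{eq:twopoint}
 |g(x)-g(y)|\le\sigma(x)+\sigma(y)\qquad\text{whenever }\norm{x-y}\le\Delta .
\end{equation}
Then $\theta\,\pi(g^2)\le16\,\pi\bigl(\sigma|g|+\sigma^2\bigr)$.
\end{lemma}

\begin{proof}
For a level $\ell\in\R$, partition $\R^d$ into
\[
 S_1=\{g-\sigma>\ell\},\qquad S_2=\{g+\sigma<\ell\},\qquad S_3=\{|g-\ell|\le\sigma\},
\]
with masses $p_1,p_2,p_3$. By \eqref{eq:twopoint}, points of $S_1$ and $S_2$ are more than $\Delta$ apart. So \eqref{eq:iso} gives $\theta p_1p_2\le p_3$. If $\ell>0$, then
\[
 \tfrac12\pi(g>\ell)\le\pi(g>\ell)\,\pi(g\le0)\le(p_1+p_3)(p_2+p_3)=p_1p_2+p_3\le 2p_3/\theta .
\]
Symmetrically, $\frac12\pi(g<\ell)\le2p_3/\theta$ if $\ell<0$. Multiplying by $4\theta|\ell|$ and integrating over $\ell$ gives
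\[
 \theta\,\pi(g^2)\le4\int\Bigl(\int_{g(x)-\sigma(x)}^{g(x)+\sigma(x)}2|\ell|\dd\ell\Bigr)\pi(\mathrm dx)
 \le16\,\pi\bigl(\sigma(|g|+\sigma)\bigr).\qedhere
\]
\end{proof}

\begin{theorem}[Overlap implies mixing]\label{thm:decay}
Let $P$ be a Markov kernel with $\pi P=\pi$, let $\sD\subset\R^d$ be measurable, and let $\rho\in(0,1]$. Suppose that
\[
 \ov\bigl(P(x,\cdot),P(y,\cdot)\bigr)\ge\rho\qquad\text{for all }x,y\in\sD\text{ with }\norm{x-y}\le\Delta .
\]
Then, for every $M$-warm $\nu$ and every $n\ge0$,
\[
 \norm{\nu P^n-\pi}_{\TV}^2\le\frac M4\exp\Bigl(-\frac{n\rho\theta^2}{576}\Bigr)+\frac{64M\pi(\sD^c)}{\theta}.
\]
\end{theorem}

\begin{proof}
Let $f:\R^d\to[0,1]$ be measurable. Define $\sigma\ge0$ by
\[
 \sigma(x)^2=\rho^{-1}\Var_{P(x,\cdot)}(f)\quad\text{for }x\in\sD,\qquad \sigma(x)=1\quad\text{for }x\notin\sD .
\]
By invariance,
\begin{equation}\label{eq:drop}
 \rho\,\pi(\sigma^2\1_{\sD})\le\pi\bigl(P(f^2)-(Pf)^2\bigr)=\Var_\pi f-\Var_\pi Pf .
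\end{equation}

Let $g$ be $Pf$ minus one of its medians. We check \eqref{eq:twopoint}. It is trivial if $x$ or $y$ lies outside $\sD$, because $0\le Pf\le1$. Otherwise there is a probability measure $\mu$ with $\rho\mu\le P(x,\cdot)$ and $\rho\mu\le P(y,\cdot)$. By Jensen's inequality,
\[
 |\mu(f)-Pf(x)|^2\le\int|f-Pf(x)|^2\dd\mu\le\sigma(x)^2 .
\]
The same holds at $y$, and the triangle inequality gives \eqref{eq:twopoint}.

Now apply Lemma~\ref{lem:level}. On $\sD$ we have $16(\sigma|g|+\sigma^2)\le\theta g^2/2+144\sigma^2/\theta$. On $\sD^c$ the left side is at most $32$. Absorbing the term $\theta g^2/2$ and using \eqref{eq:drop}, we obtain
\begin{equation}\label{eq:onestep}
 \Var_\pi Pf\le\pi(g^2)\le\frac{\Var_\pi f-\Var_\pi Pf}{\lambda}+\eta,
 \qquad \lambda=\frac{\rho\theta^2}{288},\quad \eta=\frac{64\pi(\sD^c)}{\theta}.
\end{equation}
This rearranges to $\Var_\pi Pf-\eta\le(1+\lambda)^{-1}(\Var_\pi f-\eta)$. Iterating from $f=\1_A$ gives $\Var_\pi(P^n\1_A)\le\frac14e^{-n\lambda/2}+\eta$ for every measurable $A$. Finally, by Jensen's inequality and warmness,
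\[
 |\nu P^n(A)-\pi(A)|^2\le\int|P^n\1_A-\pi(A)|^2\dd\nu\le M\Var_\pi(P^n\1_A).\qedhere
\]
\end{proof}

\section{Stopping, selection, and fixed-time estimates}\label{sec:estimates}

We return to NUTS and assume the hypotheses of Theorem~\ref{thm:main}, except for \eqref{eq:fail}.

\subsection{The terminal depth}

\begin{lemma}[Certification]\label{lem:cert}
There is a measurable $\mathcal G\subset\R^{2d}$ with $\bar\pi(\mathcal G^c)\le\zeta$ on which \textup{(i)--(iii)} of Theorem~\ref{thm:main} hold. On $\mathcal G$, for every outcome of the coins, the builder accepts $k_\star$ doublings and then stops because the orbit turns.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the part of $\mathcal H\cap\mathcal S$ on which, for both signs and every $I\in\mathscr I$, with span $\tau$ say,
\[
 |D_I^\pm-u(\tau)|\le e\,\mathfrak C\,\frac{\sqrt{dp}+p}{\sqrt m},\qquad
 |\widehat D_I^\pm-D_I^\pm|\le e\,\mathfrak E\,\frac d{\sqrt m}.
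\]
By stationarity, $D_I^\pm$ has the law of $D_\tau^\pm$. Markov's inequality gives $\Pp(|Y|>e\norm Y_{L^p})\le e^{-p}$. Apply it to the $2|\mathscr I|$ variables $D_I^\pm-u(\tau)$ and to the variable that defines $\mathfrak E$. A union bound gives $\bar\pi(\mathcal G^c)\le\zeta$.

On $\mathcal G$ we have $|\widehat D_I^\pm-u(\tau)|\le\Xi d/\sqrt m\le\rho_0d/(4\sqrt m)$. Profile separation then gives (ii), and gives (i) for spans at least $\Tsm$. The event $\mathcal S$ gives (i) for shorter spans, and $\mathcal H$ is (iii). Thus the builder meets no turning block before size $K$, and its block of size $K<\Kcap$ turns.
\end{proof}

\begin{lemma}[The terminal time is not short]\label{lem:time}
$LT_\star^2>6$.
\end{lemma}

\begin{proof}
Integration by parts gives $\E_\pi\norm{\nabla U}^2=\E_\pi\operatorname{tr}\nabla^2U\le Ld$. Since $\dot V_t=-\nabla U(X_t)$, stationarity gives $\E\norm{V_t-V_0}^2\le Ldt^2$. Hence
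\[
 u(T_\star)=\int_0^{T_\star}\E[V_0^\top V_t]\dd t
 =\int_0^{T_\star}\Bigl(d-\tfrac12\E\norm{V_t-V_0}^2\Bigr)\dd t
 \ge dT_\star\bigl(1-LT_\star^2/6\bigr),
\]
and the left side is negative.
\end{proof}

\subsection{Selection on a certified orbit}

\begin{lemma}[Index probabilities]\label{lem:select}
For $z\in\mathcal G$ and $1\le j\le K/2$, selector $a$ returns $J=j$ with probability at least $\lambda_a(j)$, where
\[
 \lambda_{\mathrm M}(j)=\frac1{8K},\qquad \lambda_{\mathrm B}(j)=\frac j{4K^2}.
\]
\end{lemma}

\begin{proof}
Write the returned block as $I=I'\cup N$, where $N$ was added last. By (iii), $\omega_i/W(I)\ge1/(4K)$ for all $i\in I$. This is the probability that the multinomial rule picks $i$. The last biased-progressive update picks $i\in N$ with probability $\omega_i/\max\{W(I'),W(N)\}$, which is at least as large.

All doublings are accepted, so $I$ and $I'$ are each uniform among the blocks of their size that contain $0$. Therefore $\Pp(j\in I)=1-j/K\ge1/2$. Moreover, $j\in N$ exactly when $\max I'<j$ and the last coin points right. This has probability $\frac{j}{K/2}\cdot\frac12=j/K$. Multiplying each probability by $1/(4K)$ gives the two bounds.
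\end{proof}

\subsection{Fixed-time overlap}

Let $Q_{j,x}$ be the law of the leapfrog position $x_j$ started from $(x,V)$, with $V\sim N(0,I_d)$.

\begin{lemma}[Leapfrog smoothing]\label{lem:smooth}
If $0<jh\le\tov$, then $\norm{Q_{j,x}-Q_{j,y}}_{\TV}\le5\norm{x-y}/(jh)$ for all $x,y\in\R^d$.
\end{lemma}

This is a version of the proposal-overlap lemma of \citet{CGJ23}. The proof is in Appendix~\ref{app:smooth}.

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $b=a_\star\sqrt\kappa(1+\gamma)^{1/3}=\cov T_\star/\tov$. Lemma~\ref{lem:time} gives $b\ge\sqrt L\,T_\star\ge1$. Since $K\ge4$, we have $T_\star\le Kh\le\frac43T_\star$. Therefore
\begin{equation}\label{eq:scales}
 \frac{3\cov}{4b}\le r_\star\le\frac14,\qquad
 \theta_\star=\frac{\cov\log2}{128\sqrt\kappa\,(1+\gamma)^{1/3}} .
\end{equation}
In particular $\underline a_a\le1$, so \eqref{eq:fail} implies \eqref{eq:weak}. Let $F(x)=\Pp((x,V)\notin\mathcal G)$. By Lemma~\ref{lem:cert}, $\pi(F)\le\zeta$.

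\emph{Part (a).}
Take $\sD_a=\{F\le\delta_a\}$ and $G_{a,x}=\{v:(x,v)\in\mathcal G\}$. Markov's inequality and \eqref{eq:fail} give
\[
 \pi(\sD_a^c)\le\zeta/\delta_a\le\tfrac{32}{3}\cdot128\,c_0\,\theta_\star s\le\theta_\star s/64 .
\]
The other claims are in Lemma~\ref{lem:cert}.

\emph{Part (b).}
Assume only \eqref{eq:weak}. Take $\sD=\{F\le1/4\}$ and $\Delta=\tov/128$, so that $\pi(\sD^c)\le4\zeta$ and $\theta=\theta_\star$. Let $\mathcal J$ be the set of integers in $[r_\star K/2,\,r_\star K]$. Since $r_\star K=\tov/h\ge8$, it has at least $r_\star K/4$ elements. Each $j\in\mathcal J$ satisfies $1\le j\le K/2$ and $\tov/2\le jh\le\tov$.

Define $\widetilde Q_{j,x}(A)=\Pp\bigl((x,V)\in\mathcal G,\ x_j\in A\bigr)$. By Lemma~\ref{lem:select},
\[
 P_a(x,\cdot)\ge\sum_{j\in\mathcal J}\lambda_a(j)\,\widetilde Q_{j,x}.
\]
Let $x,y\in\sD$ with $\norm{x-y}\le\Delta$, and let $j\in\mathcal J$. Lemma~\ref{lem:smooth} gives $\ov(Q_{j,x},Q_{j,y})\ge1-5/64\ge3/4$. Passing from $Q$ to $\widetilde Q$ removes mass at most $1/4$ from each measure, so $\ov(\widetilde Q_{j,x},\widetilde Q_{j,y})\ge1/4$. Summing over $j$,
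\[
 \ov\bigl(P_a(x,\cdot),P_a(y,\cdot)\bigr)\ge\frac14\sum_{j\in\mathcal J}\lambda_a(j)\ge\rho_a,
 \qquad \rho_{\mathrm M}=\frac{r_\star}{128},\quad\rho_{\mathrm B}=\frac{r_\star^2}{128}.
\]
Proposition~\ref{prop:inv} and Theorem~\ref{thm:decay} now give
\[
 \norm{\nu P_a^n-\pi}_{\TV}^2\le\frac M4\exp\Bigl(-\frac{n\rho_a\theta_\star^2}{576}\Bigr)+\frac{256M\zeta}{\theta_\star}.
\]
The last term is at most $\epsilon^2/2$ by \eqref{eq:weak}. So is the first once $n\ge n_a=\lceil576\rho_a^{-1}\theta_\star^{-2}\log(M/\epsilon^2)\rceil$. By \eqref{eq:scales},
\[
 n_{\mathrm M}\le Cb\,\kappa(1+\gamma)^{2/3}\log\frac M\epsilon,\qquad
 n_{\mathrm B}\le Cb^2\kappa(1+\gamma)^{2/3}\log\frac M\epsilon,
\]
which is \eqref{eq:new}. Since $b\ge1$, we may replace $b$ by $b^2$ in the first bound and $b^2$ by $b^4$ in the second. This gives \eqref{eq:old}.

\emph{Part (c).}
Each leapfrog state costs one density and one gradient evaluation. On $\mathcal G$ the builder computes $K$ states. It never computes more than $\Kcap$, because it proposes a doubling only when $|I|\le\Kcap/2$.
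\end{proof}

\begin{remark}[Average work]
The refined work bounds of [B, Proposition~3.8] follow as they do there. Invariance preserves warmness, so each transition starts outside $\mathcal G$ with probability at most $q=\min\{1,M\zeta\}$. The expected cost of $n$ transitions is thus at most $2n[K+(\Kcap-K)q]$. Markov's inequality for the number of such transitions gives the high-probability versions.
\end{remark}

\appendix

\section{Invariance of the target}\label{app:inv}

\begin{proof}[Proof of Proposition~\ref{prop:inv}]
We use the standard re-rooting argument. Fix $z$ and $k\le k_{\max}$, and let $\Lambda_k=\{0,\dots,2^k-1\}$. Start the builder at $z_i$ with $i\in\Lambda_k$, keeping the indexing of $z$. It returns $\Lambda_k$ exactly when three things happen.
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item The first $k$ coins follow the ancestors of $i$ in the halving tree of $\Lambda_k$. This has probability $2^{-k}$.
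\item No proper descendant of $\Lambda_k$ turns. Indeed, the blocks tested along the way are the ancestors of $i$ and the descendants of their siblings.
\item The builder stops at $\Lambda_k$.
\end{enumerate}
Condition (2) and the probability of (3) do not involve $i$. So $\Lambda_k$ is returned with a probability $O_k(z)$ that is the same for all $i$.

Let $q(i,j)$ be the probability that the selector, started at $i$ on this block, outputs $j$. We claim that
\begin{equation}\label{eq:balance}
 \sum_{i\in\Lambda_k}\omega_i\,q(i,j)=\omega_j .
\end{equation}
This is clear for the multinomial rule. For the biased-progressive rule, use induction on $k$, the case $k=0$ being trivial. Place mass $\omega_i$ at each starting index, and let $W_\pm$ be the weights of the two halves. By induction within each half, the mass at $j$ just before the last update is $\omega_j$. That update sends mass $\min\{W_+,W_-\}$ from each half to the other, removing and depositing it in proportion to $\omega$. Every index therefore gains what it loses.

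Now let $f$ be bounded and measurable. Sum over the size of the returned block and the position $i$ of the starting point in it, and take the left end of the block as the integration variable. Volume preservation and \eqref{eq:balance} give
\[
 \int e^{-H(z)}\,\E[f(x_J)\mid z]\dd z
 =\sum_k\int O_k(z)\sum_{i,j\in\Lambda_k}\omega_i\,q(i,j)f(x_j)\dd z
 =\sum_k\int O_k(z)\sum_{j\in\Lambda_k}\omega_jf(x_j)\dd z .
\]
The same calculation applies to the rule $J=0$, which also satisfies \eqref{eq:balance}. Hence the right side equals $\int e^{-H(z)}f(x)\dd z$, and $\pi(P_af)=\pi(f)$.
\end{proof}

\section{Smoothing by the leapfrog map}\label{app:smooth}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
We exchange a change of initial position for a change of initial momentum, and then integrate by parts. This is an infinitesimal form of the one-shot coupling in \citet{BE23}.

Put $t=jh$, so that $Lt^2\le1/16$ and $\gamma L^{3/2}t^3\le1/64$. Summing the leapfrog recursion gives, for $0\le i\le j$,
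\begin{equation}\label{eq:pos}
 x_i=x+ihv-\sum_{k<i}\beta_{ik}\nabla U(x_k),\qquad \sum_{k<i}\beta_{ik}=\frac{(ih)^2}2\le\frac{t^2}2,
\end{equation}
where $\beta_{i0}=ih^2/2$ and $\beta_{ik}=(i-k)h^2$ for $1\le k<i$. Each derivative of \eqref{eq:pos} that we take solves a system of the form
\[
 Y_i=R_i-\sum_{k<i}\beta_{ik}\nabla^2U(x_k)Y_k,\qquad 0\le i\le j .
\]
In the operator or the Frobenius norm, such a system satisfies $\norm{Y_i-R_i}\le\frac14\max_k\norm{Y_k}$. Consequently,
\begin{equation}\label{eq:boot}
 \norm{Y_i}\le2\max_k\norm{R_k},\qquad \norm{Y_i-R_i}\le\tfrac12\max_k\norm{R_k}.
\end{equation}

\emph{The compensating momentum.}
The Jacobians $A_i=\partial_xx_i$ and $B_i=\partial_vx_i$ correspond to $R_i=I_d$ and $R_i=ihI_d$. Hence $\norm{A_i}\le2$, $\norm{B_i}\le2t$ and $\norm{B_j-tI_d}\le t/2$, so that $\norm{B_j^{-1}}\le2/t$. For a unit vector $\mathbf e$, put
\[
 w=B_j^{-1}A_j\mathbf e,\qquad \xi_i=A_i\mathbf e-B_iw .
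\]
Then $\norm w\le4/t$, $\norm{\xi_i}\le10$, $\xi_j=0$, and
\[
 \xi_i=\mathbf e-ihw-\sum_{k<i}\beta_{ik}\nabla^2U(x_k)\xi_k .
\]
Differentiating in $v$ shows that $Y_i=\partial_v\xi_i$ solves the system with
\[
 R_i=-ih\,\partial_vw-E_i,\qquad E_i=\sum_{k<i}\beta_{ik}\nabla^3U(x_k)[\xi_k,\cdot,\cdot]\,B_k .
\]
By Assumption~\ref{ass}, $\norm{E_i}_{\mathrm F}\le\frac{t^2}2\cdot10\gamma L^{3/2}\cdot2t\le\frac13$. Since $Y_j=0$, the second bound in \eqref{eq:boot} gives
\[
 t\norm{\partial_vw}_{\mathrm F}-\tfrac13\le\norm{R_j}_{\mathrm F}\le\tfrac12\bigl(t\norm{\partial_vw}_{\mathrm F}+\tfrac13\bigr).
\]
Thus $\norm{\partial_vw}_{\mathrm F}\le1/t$.

\emph{Integration by parts.}
Let $f:\R^d\to[0,1]$ be smooth with compact support. Since $A_j\mathbf e=B_jw$,
\[
 \mathbf e^\top\nabla_x\E f(x_j)=\E\bigl[w^\top\nabla_v\{f(x_j)\}\bigr]
 =\E\bigl[f(x_j)\,(V^\top w-\dv_vw)\bigr].
\]
Two more Gaussian integrations by parts give the standard identity
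\[
 \E(V^\top w-\dv_vw)^2=\E\norm w^2+\E\operatorname{tr}\bigl[(\partial_vw)^2\bigr].
\]
It extends from smooth fields to our $w$, which is $C^1$ and bounded with bounded derivative, by mollification. Its right side is at most $17/t^2$. Hence $x\mapsto\E f(x_j)=Q_{j,x}(f)$ is $(5/t)$-Lipschitz. Taking the supremum over $f$ proves the lemma.
\end{proof}

\end{document}
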